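\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\Mp}{M(1)^{+}}
\newcommand{\Mm}{M(1)^{-}}
\newcommand{\Mt}{M(1)(\theta)}
\newcommand{\fusion}[3]{\binom{#3}{#1\ \ #2}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title{Two-point functions and the fusion rules\\
of the free bosonic orbifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abe's fusion rules for the rank one free bosonic orbifold are given a short
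proof, based on a degree count for the two-point function of the Heisenberg field.
\end{abstract}

\section{Introduction}

We give a short proof of the fusion rules of $\Mp$, the subalgebra of the rank
one Heisenberg vertex operator algebra $M(1)$ fixed by the involution $\theta$
which changes the sign of the generating field $h(x)$.

Dong and Nagatomo \cite{DN} showed that every irreducible $\Mp$-module occurs in
a Fock space. The irreducible modules are the $\theta$-eigenspaces $M(1)^{\pm}$
of $M(1)$, the spaces $M(1,\lambda)\cong M(1,-\lambda)$ with $\lambda\neq0$, and
the $\theta$-eigenspaces $\Mt^{\pm}$ of the twisted Fock space. Their fusion rules
were found by Abe \cite{A}.

\begin{theorem}
For irreducible $\Mp$-modules $M,N,L$, the fusion rule $N_{MN}^{L}$ is at most $1$.
It equals $1$ exactly when the pair $(N,L)$, in one of its two orders, is
isomorphic to a pair listed for $M$ below. Here $\lambda,\mu,\nu$ are nonzero.
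\begin{enumerate}
\item[(1)] $M=\Mp$: \ $(W,W)$ for any irreducible module $W$.
\item[(2)] $M=\Mm$: \ $(\Mp,\Mm)$, $(\Mt^{+},\Mt^{-})$, $(M(1,\mu),M(1,\mu))$.
\item[(3)] $M=M(1,\lambda)$: \ $(M(1)^{\pm},M(1,\lambda))$,
$(M(1,\mu),M(1,\nu))$ with $\nu^{2}=(\lambda\pm\mu)^{2}$,
$(\Mt^{\pm},\Mt^{\pm})$, $(\Mt^{+},\Mt^{-})$.
\item[(4)] $M=\Mt^{+}$: \ $(M(1)^{\pm},\Mt^{\pm})$, $(M(1,\mu),\Mt^{\pm})$.
\item[(5)] $M=\Mt^{-}$: \ $(M(1)^{\pm},\Mt^{\mp})$, $(M(1,\mu),\Mt^{\pm})$.
\end{enumerate}
\end{theorem}

The required intertwining operators are classical \cite{FLM}, and the difficulty
is to show that there are no others. In \cite{A} this is done by decomposing each
module under the Virasoro algebra, finding generators of the Frenkel--Zhu
bimodules \cite{FZ}, and solving explicit polynomial systems case by case, with
separate arguments for $\lambda^{2}=1/2,\,2,\,9/2,\,8$. The higher rank theorem of
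Abe, Dong and Li \cite{ADL} takes its upper bounds from \cite{A}. Recently
Adamovi\'c, Lin and Yang \cite{ALY} computed fusion products in the tensor
category of $C_{1}$-cofinite $\Mp$-modules, which does not contain $\Mt^{\pm}$.

Our argument is as follows. The field $h(x)$ does not belong to $\Mp$, but the
Taylor coefficients of $(x-y)^{2}h(x)h(y)$ along $x=y$ do. Insert this product in a
matrix coefficient of an intertwining operator and clear the poles at $0$ and $1$.
The coefficient of $(x-y)^{n}$ is then a polynomial in $y$ of degree at most
$2d-n$, for a constant $d$. So the Taylor series terminates, and the two-point
function is a polynomial divided by an explicit factor. The residue theorem can
now be applied to $h(x)$ itself. It shows that an intertwining operator is
determined by one number, and it gives the selection rules. No Virasoro
decomposition, singular vector or Zhu bimodule is needed, and no nonzero value of
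$\lambda$ is exceptional. Beyond the basic formalism of vertex operator algebras,
we quote the list of irreducible modules, the symmetries of fusion rules, and the
vertex operators of \cite{FLM}.

Several ingredients have precedents. The reduction by symmetry
(Lemma \ref{sym}) and the existence statement (Proposition \ref{exist}) follow
\cite{A}; we include their short proofs. Restricting an intertwining operator to
lowest weight vectors goes back to \cite{FZ} and \cite{L2}. The rationality of
bilocal fields defined by series along the diagonal has been studied in four
dimensional conformal field theory \cite{NRT}, and our degree count is an
elementary case of the principle that formal functions along an ample subvariety
are algebraic \cite{HM}. The residue calculus is the usual one for Heisenberg
conformal blocks. See \cite{FS} and \cite{GLZ} for the twisted case, where
invariance under all of $M(1)$ is assumed. The commuting operators in
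Subsection \ref{S4.2} are modelled on Li's regular representation \cite{L3}.

The paper is arranged as follows. Subsection \ref{S2.1} fixes notation for
intertwining operators, and Subsection \ref{S2.2} describes the irreducible
modules. We introduce the bilocal field in Subsection \ref{S3.1}, carry out the
degree count in Subsection \ref{S3.2}, and derive Ward identities in
Subsection \ref{S3.3}. Subsection \ref{S4.1} lists the nonzero intertwining
operators and puts the theorem in a symmetric form, which is proved in
Subsection \ref{S4.2}.

\section{Preliminaries}

This section collects the standard facts that we use. Modules are ordinary
modules in the sense of \cite{FHL}, and $\N=\{0,1,2,\dots\}$. Operators act on
linear functionals from the right, so that $\varphi X=\varphi\circ X$.

\subsection{Intertwining operators and fusion rules}\label{S2.1}

Let $V$ be a vertex operator algebra and let $M,N,L$ be $V$-modules. The fusion
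rule $N_{MN}^{L}$ is the dimension of the space of intertwining operators of type
$\fusion{M}{N}{L}$. The contragredient $L'$ of an irreducible module $L$ is
irreducible, and by \cite[Chapter 5]{FHL} and \cite{HL}
\begin{equation}\label{FHLsym}
N_{MN}^{L}=N_{NM}^{L}=N_{ML'}^{N'}.
\end{equation}

Let $I$ be an intertwining operator of type $\fusion{M}{N}{L}$. For homogeneous
$w'\in L'$, $u\in M$ and $w\in N$ we have
\[
\langle w',I(u,z)w\rangle=\Phi_{w',w}(u)\,z^{\wt w'-\wt u-\wt w}
\]
with $\Phi_{w',w}(u)\in\C$. We extend $\Phi_{w',w}(u)$ trilinearly. The Jacobi
identity implies that for $a\in V$ the three series
\begin{equation}\label{rat}
\Phi_{w',\,Y(a,y)w}(u),\qquad
\Phi_{w',w}\bigl(Y(a,y-1)u\bigr),\qquad
\Phi_{w'Y(a,y),\,w}(u)
\end{equation}
are the expansions at $y=0,1,\infty$ of a single element of
$\C[y,y^{-1},(y-1)^{-1}]$.

\begin{lem}\label{inj}
Let $N$ and $L$ be irreducible, and let $v\in N$ and $v'\in L'$ be nonzero and
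homogeneous. If $\Phi_{v',v}=0$, then $I=0$.
\end{lem}

\begin{proof}
If $\Phi_{w',w}=0$, the middle series in \eqref{rat} vanishes, and so the other two
vanish. Thus $\Phi_{w',a_{n}w}=\Phi_{w'a_{n},w}=0$ for all modes $a_{n}$ of $V$.
By irreducibility, these modes generate $N$ from $v$ and $L'$ from $v'$.
\end{proof}

\subsection{The vertex operator algebra $\Mp$ and its modules}\label{S2.2}

Let $s=1$ or $s=1/2$, and let $h(n)$, $n\in s+\Z$, satisfy
$[h(m),h(n)]=m\delta_{m+n,0}$. Put $h(x)=\sum_{n}h(n)x^{-n-1}$. A \emph{Fock space}
is a module
\[
F=\C[h(-s),h(-s-1),\dots]\,e,\qquad h(n)e=0\quad(n>0).
\]
For $s=1$ we require $h(0)=\lambda\in\C$, and write $F=M(1,\lambda)$ and
$e=e^{\lambda}$. For $s=1/2$ we write $F=\Mt$.

The space $M(1)=M(1,0)$ is a vertex operator algebra with vacuum $\1=e^{0}$. Each
$M(1,\lambda)$ is an $M(1)$-module and $\Mt$ is a $\theta$-twisted $M(1)$-module,
with $Y(h(-1)\1,x)=h(x)$ in both cases \cite{FLM}. We denote by $M(1)^{\pm}$ and
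$\Mt^{\pm}$ the spans of the monomials with an even ($+$) or odd ($-$) number of
factors $h(-n)$.

\begin{thm}[{\cite[Theorem 4.5]{DN}}]\label{class}
Up to isomorphism, the irreducible $\Mp$-modules are $M(1)^{\pm}$, $\Mt^{\pm}$ and
$M(1,\lambda)\cong M(1,-\lambda)$ with $\lambda\neq0$.
\end{thm}

We call $\Mt^{\pm}$ \emph{twisted} and the other modules \emph{untwisted}. The
\emph{charge} of $M(1,\lambda)$ is $\lambda$, and that of $M(1)^{\pm}$ is $0$.
The modules $M(1)^{\pm}$ and $\Mt^{\pm}$ have \emph{sign} $\pm$, while
$M(1,\lambda)$ has no sign. The lowest weight space is spanned by $h(-s)e$ if the
sign is $-$, and by $e$ otherwise.

Each irreducible module $W$ is a summand of its Fock space, and is preserved by
the products $h(m)h(n)$. Functionals on $W$ are always extended by zero on the
other summand, if there is one.

\begin{lem}\label{sym}
For irreducible $\Mp$-modules, $N_{MN}^{L}$ is symmetric in $M,N,L$.
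\end{lem}

\begin{proof}
Counting monomials, the dimensions of the first four weight spaces of $\Mp$, $\Mm$,
$M(1,\lambda)$, $\Mt^{+}$, $\Mt^{-}$ are respectively
\[
(1,0,1,1),\quad(1,1,2,2),\quad(1,1,2,3),\quad(1,1,2,4),\quad(1,2,3,5).
\]
The lowest weight of $M(1,\lambda)$ is $\lambda^{2}/2$. So an irreducible module is
determined by its graded dimension, and hence is isomorphic to its contragredient.
Now apply \eqref{FHLsym}.
\end{proof}

\section{The two-point function}

In this section $M,N,L$ are irreducible $\Mp$-modules and $I$ is an intertwining
operator of type $\fusion{M}{N}{L}$. We first express $h(x)h(y)$ through fields of
$\Mp$. We then determine the form of its matrix coefficients and take their
residues.

\subsection{A bilocal field}\label{S3.1}

On any Fock space put $B(x,y)=(x-y)^{2}h(x)h(y)$. Since
$(x-y)^{2}[h(x),h(y)]=0$, we have $B(x,y)=B(y,x)$. Put also
\[
b(t)=t^{2}h(t)h(-1)\1=\1+\sum_{n\geq1}t^{n+1}h(-n)h(-1)\1\ \in\ \Mp[[t]].
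\]
Powers of $y+t$ are expanded in nonnegative powers of $t$. Part (2) of the next
lemma is a known form of associativity (cf.\ \cite{L1}).

\begin{lem}\label{bilocal}
Let $W$ be an irreducible $\Mp$-module, $w\in W$, $w'\in W'$ and $r\in s+\Z$.
\begin{enumerate}
\item[(1)] If $h(n)w=0$ for $n\geq r$, then $B(x,y)w\in(xy)^{-r}W[[x,y]]$.\\
If $w'h(-n)=0$ for $n\geq r$, then $w'B(x,y)\in(xy)^{r}W'[[x^{-1},y^{-1}]]$.
\item[(2)] $B(y+t,y)w=Y(b(t),y)w$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The exponents of $y$ in $B(x,y)w$ are at least $-r$, and the exponents of $x$
in $w'B(x,y)$ are at most $r$. The symmetry of $B$ gives the same bounds in the
other variable.

(2) Multiply the (twisted) Jacobi identity for $h(x)$ and $h(y)$ by $t^{2}$. Both
operator products become $B(x,y)$, and the two delta functions in front of them
combine to give
\[
x^{-1}\delta\Bigl(\frac{y+t}{x}\Bigr)B(x,y)w
=x^{-1}\Bigl(\frac{y+t}{x}\Bigr)^{s}\delta\Bigl(\frac{y+t}{x}\Bigr)Y(b(t),y)w.
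\]
Multiply by $x^{s}$, apply $\Res_{x}$, and cancel $(y+t)^{s}$.
\end{proof}

\subsection{A degree count}\label{S3.2}

Fix $v\in N$, $u\in M$ and $v'\in L'$. Choose $r_{0},r_{1},r_{\infty}$ such that
\begin{equation}\label{orders}
h(n)v=0\ \ (n\geq r_{0}),\qquad h(n)u=0\ \ (n\geq r_{1}),\qquad
v'h(-n)=0\ \ (n\geq r_{\infty}).
\end{equation}
Each $r_{i}$ is taken in $\Z$ if the corresponding module is untwisted, and in
$\frac12+\Z$ if it is twisted. Put
\[
G_{0}=\Phi_{v',B(x,y)v}(u),\qquad
G_{1}=\Phi_{v',v}\bigl(B(x-1,y-1)u\bigr),\qquad
G_{\infty}=\Phi_{v'B(x,y),v}(u),
\]
\[
p(x)=x^{r_{0}}(x-1)^{r_{1}},\qquad d=r_{0}+r_{1}+r_{\infty}.
\]
Let $P_{i}=p(x)p(y)G_{i}$ for $i=0,1,\infty$, where $p(x)$ and $p(y)$ are expanded
at the point $i$ using the same branch. Two branches differ by a sign, so the
choice does not matter. By Lemma \ref{bilocal} (1),
\begin{equation}\label{local}
P_{0}\in\C[[x,y]],\qquad P_{1}\in\C[[x-1,y-1]],\qquad
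P_{\infty}\in(xy)^{d}\,\C[[x^{-1},y^{-1}]].
\end{equation}

\begin{pro}\label{poly}
The series $P_{0},P_{1},P_{\infty}$ are all equal to one polynomial $P(x,y)$. It has
degree at most $d$ in each variable, and it is zero if $d\notin\Z$.
\end{pro}

\begin{proof}
We substitute $x=y+t$. This is well defined on the series above, because each of
their homogeneous components is a finite sum. (At the point $1$, homogeneity
refers to $x-1$ and $y-1$.) The substitution preserves total degree. It is also
injective: a component $\sum_{k}\gamma_{k}x^{k}y^{m-k}$ becomes
$y^{m}\sum_{k}\gamma_{k}(1+t/y)^{k}$, and distinct powers of $1+t/y$ are linearly
independent. The same holds at $1$ with $y-1$ in place of $y$.

By Lemma \ref{bilocal} (2), the series $G_{i}(y+t,y)$ are the three series
\eqref{rat} for $a=b(t)$. Moreover, since $2r_{0}$ and $2r_{1}$ are integers,
\[
p(y+t)p(y)=y^{2r_{0}}(y-1)^{2r_{1}}
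\Bigl(1+\frac{t}{y}\Bigr)^{r_{0}}\Bigl(1+\frac{t}{y-1}\Bigr)^{r_{1}}
\in\C[y,y^{-1},(y-1)^{-1}][[t]].
\]
Hence there are $K_{n}\in\C[y,y^{-1},(y-1)^{-1}]$, independent of $i$, such that
\[
P_{i}(y+t,y)=\sum_{n\geq0}K_{n}(y)\,t^{n}
\]
when each $K_{n}$ is expanded at $i$. By \eqref{local}, $K_{n}$ is regular at $0$
and at $1$, and is $O(y^{2d-n})$ at $\infty$. So $K_{n}$ is a polynomial, and
$K_{n}=0$ for $n>2d$. Therefore $P=\sum_{n}K_{n}(y)(x-y)^{n}$ is a polynomial, and
$P_{i}=P$ by injectivity. The remaining assertions follow from $P=P_{\infty}$ and
\eqref{local}.
\end{proof}

\begin{cor}\label{odd}
If an odd number of $M,N,L$ are twisted, then $N_{MN}^{L}=0$.
\end{cor}

\begin{proof}
Here $d\notin\Z$, so $G_{0}=0$ for all $v,u,v'$. The constant term in $t$ of
$G_{0}(y+t,y)$ is $\Phi_{v',v}(u)$.
\end{proof}

\subsection{Ward identities}\label{S3.3}

Assume now that $M$ is untwisted, with Fock space $F$, and that $N$ and $L$ are both
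untwisted ($s=1$) or both twisted ($s=1/2$). From here on, $s$ refers to $N$
and $L$. Put
\[
R=x^{s}\,\C[x,x^{-1},(x-1)^{-1}],\qquad
R_{m,n}=\{f\in R\mid \ord_{0}f\geq m,\ \ord_{\infty}f\geq n\},
\]
where $\ord_{\infty}x^{k}=-k$, and $x^{s}=1$ at $x=1$.

To $f\in R$ we attach three operators. Expand $f$ at $0$ or at $\infty$ in powers
$x^{k}$, and replace $x^{k}$ by $h(k)$. This defines $h_{0}(f)$ on the Fock space of
$N$, and $h_{\infty}(f)$ on the restricted dual of the Fock space of $L$. Expand
$f$ at $1$ and replace $(x-1)^{k}$ by $h(k)$. This defines $\hat f$ on $F$.

We have $[\hat f,\hat g]=\Res_{x=1}g\,df$, and $g\,df$ is a rational differential.
So the residue theorem gives
\begin{equation}\label{comm}
[\hat f,\hat g]=0\quad\text{if } f\in R_{m,n},\ g\in R_{m',n'},\ m+m'>0,\ n+n'>0.
\end{equation}

\begin{pro}\label{ward}
Let $v,v',r_{0},r_{\infty}$ satisfy \eqref{orders}, and let $f,g\in R$. The following
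identities hold in $F^{*}$.
\begin{enumerate}
\item[(1)] If $f\in R_{r_{0},r_{\infty}}$, then $\Phi_{v',v}\,\hat f=0$.
\item[(2)] If $\ord_{\infty}f,\ \ord_{\infty}g\geq r_{\infty}$, then
$\Phi_{v',v}\,\hat f\hat g=\Phi_{v',\,h_{0}(g)h_{0}(f)v}$.
\item[(3)] If $\ord_{0}f,\ \ord_{0}g\geq r_{0}$, then
$\Phi_{v',v}\,\hat f\hat g=\Phi_{v'h_{\infty}(f)h_{\infty}(g),\,v}$.
\end{enumerate}
\end{pro}

\begin{proof}
Fix $u\in M$, and let $p$ and $P$ be as in Subsection \ref{S3.2}. Consider
\[
\Phi_{v',v}\bigl(h(x-1)h(y-1)u\bigr),\qquad
\Phi_{v',h(y)h(x)v}(u),\qquad \Phi_{v'h(x)h(y),v}(u).
\]
Up to a factor $(xy)^{s}$ in the last two, these series lie in the fields
$\C((x-1))((y-1))$, $\C((y))((x))$ and $\C((y^{-1}))((x^{-1}))$. By
Proposition \ref{poly} they are therefore the expansions of
$P(x,y)/\bigl(p(x)p(y)(x-y)^{2}\bigr)$ in the regions $|y-1|<|x-1|<1$,
$|x|<|y|<1$ and $1<|y|<|x|$. Since $f/p$ and $g/p$ are rational, so is
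\[
\Omega(x,y)=\frac{1}{(2\pi i)^{2}}\,
\frac{f(x)}{p(x)}\,\frac{g(y)}{p(y)}\,\frac{P(x,y)}{(x-y)^{2}}.
\]
With all circles oriented counterclockwise, we obtain
\begin{align}
\Phi_{v',v}(\hat f\hat g\,u)
&=\oint_{|y-1|=1/4}\oint_{|x-1|=1/2}\Omega\,dx\,dy,\label{int1}\\
\Phi_{v',\,h_{0}(g)h_{0}(f)v}(u)
&=\oint_{|y|=1/2}\oint_{|x|=1/4}\Omega\,dx\,dy,\label{int0}\\
\Phi_{v'h_{\infty}(f)h_{\infty}(g),\,v}(u)
&=\oint_{|y|=2}\oint_{|x|=3}\Omega\,dx\,dy.\label{intinf}
\end{align}
In the variable $x$, the form $\Omega\,dx$ has poles at most at $0,1,y,\infty$. It
has none at $0$ if $\ord_{0}f\geq r_{0}$. It has none at $\infty$ if
$\ord_{\infty}f\geq r_{\infty}$, because $\deg_{x}P\leq d$ then gives
$\Omega=O(x^{-2})$. The same statements hold for $y$ and $g$.

In case (2), replace the $x$-circle in \eqref{int1} by $|x|=1/4$, and then the
$y$-circle by $|y|=1/2$. Each move changes the sign, so we get \eqref{int0}. In
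case (3), enlarge the $x$-circle to $|x|=3$, and then the $y$-circle to $|y|=2$.
We get \eqref{intinf}. This proves (2) and (3) on $M$. On the other summand of $F$,
if there is one, both sides vanish.

In case (1), the inner integral in \eqref{int1} is zero. This remains true for
$g(y)=(y-1)^{n}$, as only the behaviour of $g$ near $1$ is involved. So
$\Phi_{v',v}\hat f$ vanishes on $h(n)M$ for all $n\in\Z$. Every $w\in F$ equals
$n^{-1}h(n)h(-n)w$ for large $n$, which proves (1) if $M=F$. If $M=M(1)^{\pm}$, it
shows that $\Phi_{v',v}\hat f$ vanishes on $M(1)^{\mp}$. It also vanishes on $M$,
since $\hat fM\subset M(1)^{\mp}$.
\end{proof}

\section{Fusion rules}

We first record the intertwining operators which come from $M(1)$. We then use
Proposition \ref{ward} to show that there are no others.

\subsection{Main theorem}\label{S4.1}

Call a triple of irreducible $\Mp$-modules \emph{allowed} if it satisfies the
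following three conditions.
\begin{enumerate}
\item[(a)] The number of twisted modules is even.
\item[(b)] If all three are untwisted, their charges $\lambda,\mu,\nu$ satisfy
$\lambda\pm\mu\pm\nu=0$ for some choice of signs.
\item[(c)] If all three have a sign, the product of the signs is $+$.
\end{enumerate}

We use two classical constructions (\cite[Chapters 8 and 9]{FLM}; see also
\cite[Section 4.1]{ADL}). For $\lambda,\mu\in\C$, there is a nonzero intertwining
operator of $M(1)$-modules of type
$\fusion{M(1,\lambda)}{M(1,\mu)}{M(1,\lambda+\mu)}$. For $\lambda\in\C$, there is an
intertwining operator $I_{\lambda}$ of $\Mp$-modules of type
$\fusion{M(1,\lambda)}{\Mt}{\Mt}$ with
\[
I_{\lambda}(e^{\lambda},z)=z^{-\lambda^{2}/2}
\exp\Bigl(\sum_{n\in\frac12+\N}\frac{\lambda h(-n)}{n}z^{n}\Bigr)
\exp\Bigl(-\sum_{n\in\frac12+\N}\frac{\lambda h(n)}{n}z^{-n}\Bigr).
\]
(In \cite{FLM} the charges lie in a lattice. After an overall power of $z$ is
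removed, the defining identities are polynomial in the charges, so they hold for
all complex values.)

\begin{pro}\label{exist}
If $(M,N,L)$ is allowed, then $N_{MN}^{L}\neq0$.
\end{pro}

\begin{proof}
By Lemma \ref{sym} we may permute the three modules.

Suppose that one of them is $M(1)^{\pm}$, and take it to be $M$. Then $N$ and $L$
may be taken in the same Fock space. The vertex operator map of this space restricts
to an intertwining operator of type $\fusion{M}{N}{L}$, by (c) if $N$ and $L$ have
signs. The restriction is nonzero, because $Y(\1,z)w=w$ and
$Y(h(-1)\1,z)w=h(z)w$ are nonzero for $w\neq0$.

If the three modules have nonzero charges, use the first construction and
$M(1,\mu)\cong M(1,-\mu)$.

In the remaining case $M=M(1,\lambda)$ with $\lambda\neq0$, and $N,L$ are twisted.
In $I_{\lambda}(e^{\lambda},1)e$, the coefficients of $e$ and $h(-\frac12)e$ are $1$
and $2\lambda$. In $I_{\lambda}(e^{\lambda},1)h(-\frac12)e$, the coefficients of $e$
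and $h(-\frac32)e$ are $-\lambda$ and $-\frac23\lambda^{2}$. So all four components
of $I_{\lambda}$ with respect to $\Mt=\Mt^{+}\oplus\Mt^{-}$ are nonzero.
\end{proof}

Listing the allowed triples with a given first member gives exactly (1)--(5) of the
Introduction. The theorem stated there is thus equivalent to the following one.

\begin{thm}[Main theorem]\label{main}
Let $M,N,L$ be irreducible $\Mp$-modules. Then $N_{MN}^{L}=1$ if $(M,N,L)$ is
allowed, and $N_{MN}^{L}=0$ otherwise.
\end{thm}

\subsection{Proof of the main theorem}\label{S4.2}

By Proposition \ref{exist}, it remains to show that $N_{MN}^{L}\leq1$, and that a
nonzero intertwining operator $I$ exists only for allowed triples. Condition (a) is
Corollary \ref{odd}. By Lemma \ref{sym} we may therefore assume that we are in the
setting of Subsection \ref{S3.3}. Let $\lambda$ be the charge of $M$, and for $s=1$
let $\mu,\nu$ be the charges of $N,L$. For $s=1$ we may also assume that either
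$\lambda\neq0$ or $\lambda=\mu=\nu=0$.

Let $v=h(-s)^{\alpha}e$ be the lowest weight vector of $N$, and let $v'$ be dual to
the lowest weight vector $h(-s)^{\beta}e$ of $L$. Here $\alpha,\beta\in\{0,1\}$.
Then \eqref{orders} holds with $r_{0}=s+\alpha$ and $r_{\infty}=s+\beta$. Put
$\Phi=\Phi_{v',v}\in F^{*}$. The proof has four steps.

\medskip
\emph{Step 1. We replace $\Phi$ by a functional $\Psi$ in which the factors $h(-s)$
are removed from $v$ and $v'$.} The rational function
\[
c(x)=1-\bigl(1-(1-x)^{-4}\bigr)^{4}
\]
is $1+O(x^{4})$ at $0$ and $O(x^{-4})$ at $\infty$. For $n\in s+\Z$ with
$|n|\leq1$, let $X_{n}$ and $Z_{n}$ be the operators $\hat f$ attached to
\[
x^{n}c\in R_{n,3}\qquad\text{and}\qquad x^{n}(1-c)\in R_{3,-n}
\]
respectively. By \eqref{comm}, every $X_{m}$ commutes with every $Z_{n}$. The
operator $h_{0}(x^{n}c)-h(n)$ involves only modes $h(k)$ with $k\geq3$, and
$h_{\infty}(x^{n}(1-c))-h(n)$ involves only modes with $k\leq-3$. Hence
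Proposition \ref{ward} (2) and (3) give
\begin{equation}\label{XZ}
\Phi X_{m}X_{n}=\Phi_{v',\,h(n)h(m)v},\qquad
\Phi Z_{m}Z_{n}=\Phi_{v'h(m)h(n),\,v}.
\end{equation}
If $\alpha=1$, then $h(s)^{2}v=0$ and $h(-s)h(s)v=sv$. If $\alpha=0$, then
$\Phi X_{s}=0$ by Proposition \ref{ward} (1). Likewise, $v'h(-s)^{2}=0$ and
$v'h(-s)h(s)=sv'$ if $\beta=1$, while $\Phi Z_{-s}=0$ if $\beta=0$. In all cases,
\begin{equation}\label{strip}
\Phi X_{s}^{\alpha+1}=\Phi Z_{-s}^{\beta+1}=0,\qquad
\Phi X_{s}^{\alpha}X_{-s}^{\alpha}=s^{\alpha}\Phi,\qquad
\Phi Z_{-s}^{\beta}Z_{s}^{\beta}=s^{\beta}\Phi.
\end{equation}
Define
\[
\Psi=\Phi X_{s}^{\alpha}Z_{-s}^{\beta}.
\]
Then $\Psi X_{-s}^{\alpha}Z_{s}^{\beta}=s^{\alpha+\beta}\Phi$. So by
Lemma \ref{inj} the linear map $I\mapsto\Psi$ is injective.

\medskip
\emph{Step 2. We have $\Psi\hat f=0$ for all $f\in R_{s,s}$.} Indeed,
\[
R_{s,s}=R_{s+1,s+1}\oplus\C\,x^{s}c\oplus\C\,x^{-s}(1-c),
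\]
and the operators attached to this space commute with one another by
\eqref{comm}. The first summand annihilates $\Psi$ by Proposition \ref{ward} (1).
The other two do so by \eqref{strip}.

\medskip
\emph{Step 3. If $s=1$ and $I\neq0$, then {\rm(b)} holds and $\Psi h(-1)$ is a
multiple of $\Psi$.} We have $X_{0}+Z_{0}=h(0)=\lambda$, and $X_{0}$ commutes with
$X_{1}$ and $Z_{-1}$ by \eqref{comm}. So \eqref{XZ} with $m=n=0$ yields
\begin{equation}\label{quad}
\Psi X_{0}^{2}=\mu^{2}\Psi,\qquad \Psi(\lambda-X_{0})^{2}=\nu^{2}\Psi.
\end{equation}

If $\lambda\neq0$, subtracting these equations gives $\Psi X_{0}=\kappa\Psi$ with
$\kappa=(\lambda^{2}+\mu^{2}-\nu^{2})/(2\lambda)$. As $\Psi\neq0$, equations
\eqref{quad} now read $\kappa=\pm\mu$ and $\lambda-\kappa=\pm\nu$. This proves (b).

If $\lambda=\mu=\nu=0$, then (b) is trivial, and $\Phi X_{1}^{\alpha}X_{0}=0$. For
$\alpha=1$ this follows from \eqref{XZ}. For $\alpha=0$ it is
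Proposition \ref{ward} (1), since $v=\1$ permits the choice $r_{0}=0$. Thus
$\Psi X_{0}=\kappa\Psi$ with $\kappa=0$.

In both cases, Step 2 applied to $c+(x-1)^{-1}\in R_{1,1}$ gives
$\Psi h(-1)=-\kappa\Psi$.

\medskip
\emph{Step 4. Conclusion.} For every integer $n\geq2s$, the function
$x^{s}(x-1)^{-n}$ lies in $R_{s,s}$. The operator attached to it is $h(-n)$ plus a
combination of the $h(k)$ with $k>-n$. Step 2, together with Step 3 when $s=n=1$,
therefore shows the following. For every $n\geq1$ and every homogeneous $u\in F$,
the number $\Psi(h(-n)u)$ is a linear combination of values of $\Psi$ on vectors of
smaller weight than $h(-n)u$. By induction on the weight, $\Psi(e^{\lambda})=0$
implies $\Psi=0$. Hence the linear form $I\mapsto\Psi(e^{\lambda})$ is injective,
and $N_{MN}^{L}\leq1$.

Finally, suppose that $I\neq0$ and that all three modules have a sign. Then
$\lambda=0$ and
\[
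\Phi(X_{s}^{\alpha}Z_{-s}^{\beta}\1)=\Psi(\1)\neq0.
\]
Each operator $\hat f$ interchanges $\Mp$ and $\Mm$, and $\Phi$ vanishes on the
summand complementary to $M$. So the sign of $M$ is $(-1)^{\alpha+\beta}$, which is
the product of the signs of $N$ and $L$. This is condition (c), and
Theorem \ref{main} is proved.\qed

\begin{thebibliography}{FLM}

\bibitem[A]{A} T. Abe, Fusion rules for the free bosonic orbifold vertex operator
algebra, \emph{J. Algebra} \textbf{229} (2000), 333--374; arXiv:math/9907120.

\bibitem[ADL]{ADL} T. Abe, C. Dong and H. Li, Fusion rules for the vertex operator
algebras $M(1)^{+}$ and $V_{L}^{+}$, \emph{Comm. Math. Phys.} \textbf{253} (2005),
171--219.

\bibitem[ALY]{ALY} D. Adamovi\'c, X. Lin and J. Yang, Tensor category of
$\Z_{2}$-orbifold of Heisenberg vertex operator algebra and its applications,
arXiv:2604.12120.

\bibitem[DN]{DN} C. Dong and K. Nagatomo, Classification of irreducible modules for
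the vertex operator algebra $M(1)^{+}$, \emph{J. Algebra} \textbf{216} (1999),
384--404.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches
to vertex operator algebras and modules, \emph{Mem. Amer. Math. Soc.} \textbf{104}
(1993), no.~494.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex Operator
Algebras and the Monster}, Academic Press, 1988.

\bibitem[FS]{FS} E. Frenkel and M. Szczesny, Twisted modules over vertex algebras on
algebraic curves, \emph{Adv. Math.} \textbf{187} (2004), 195--227.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, Vertex operator algebras associated to
representations of affine and Virasoro algebras, \emph{Duke Math. J.} \textbf{66}
(1992), 123--168.

\bibitem[GLZ]{GLZ} X. Gao, J. Liu and Y. Zhu, Twisted restricted conformal blocks of
vertex operator algebras I: $g$-twisted correlation functions and fusion rules,
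arXiv:2312.16278.

\bibitem[HL]{HL} Y.-Z. Huang and J. Lepowsky, A theory of tensor products for module
categories for a vertex operator algebra II, \emph{Selecta Math. (N.S.)} \textbf{1}
(1995), 757--786.

\bibitem[HM]{HM} H. Hironaka and H. Matsumura, Formal functions and formal
embeddings, \emph{J. Math. Soc. Japan} \textbf{20} (1968), 52--82.

\bibitem[L1]{L1} H. Li, Local systems of twisted vertex operators, vertex operator
superalgebras and twisted modules, \emph{Contemp. Math.} \textbf{193} (1996),
203--236.

\bibitem[L2]{L2} H. Li, Determining fusion rules by $A(V)$-modules and bimodules,
\emph{J. Algebra} \textbf{212} (1999), 515--556.

\bibitem[L3]{L3} H. Li, Regular representations of vertex operator algebras, I,
arXiv:math/9908108.

\bibitem[NRT]{NRT} N. M. Nikolov, K.-H. Rehren and I. Todorov, Harmonic bilocal
fields generated by globally conformal invariant scalar fields,
\emph{Comm. Math. Phys.} \textbf{279} (2008), 225--250.

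\end{thebibliography}

\end{document}
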